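\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fs}{\mathfrak{s}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Sharp conditions for well-posedness of the martingale problem\\ for L\'evy-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We perturb the generator of a symmetric L\'evy process, whose L\'evy measure may be singular, by a jump kernel with a Borel coefficient. We find the necessary and sufficient condition on the size of the perturbation under which every coefficient gives a unique Markov process. The same condition decides the existence of a transition density. For a coefficient in the leading part of the operator we find, up to a constant factor, the modulus of continuity at which uniqueness is lost. For stable-like operators it is $(\ln 1/r)^{-1/2}$. This answers a question of Bass and Tang.
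\end{abstract}

\section{Introduction}

Let $\mu,\nu$ be symmetric L\'evy measures on $\R^d$, and put $\delta_uf(x):=\frac12\big(f(x+u)+f(x-u)\big)-f(x)$. We study the Markov processes associated with the equation $\partial_tf=Lf$, where
\begin{equation}\label{L1}
Lf(x):=\int\delta_uf(x)\,\mu(du)+\int\delta_uf(x)\,m(x,u)\,\nu(du),\qquad 0\le m\le1 .
\end{equation}
Knopova and Kulik \cite{KK13} treated the case $d=1$, $\nu(du)=c(1\wedge|u|^\eps)\mu(du)$, under a scaling condition on $\mu$. They obtained a strong Feller process which has a transition density and is the only solution to the martingale problem.

We keep their condition on $\mu$, allow any $d$, and determine exactly for which $\nu$ this conclusion holds for all $m$. For example, let $\mu$ be stable and $\nu(du)=w(|u|)\mu(du)$ with $w$ bounded and non-decreasing. Then the condition is $\int_0^1w(r)^2r^{-1}dr<\infty$. When it fails, uniqueness fails even for a continuous $m$.

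We also consider operators in which the dependence on $x$ is not of lower order:
\begin{equation}\label{L2}
Lf(x):=\int\delta_uf(x)\,\kappa(x,u)\,\mu(du),\qquad \Lambda^{-1}\le\kappa\le\Lambda .
\end{equation}
Here the threshold is different. For stable $\mu$, uniqueness holds if the modulus of continuity of $\kappa$ in $x$ is $o((\ln1/r)^{-1/2})$, although a transition density need not exist. It can fail if the modulus is $O((\ln1/r)^{-1/2})$.

Section~\ref{settings} describes the method, the earlier work and the results. Section~\ref{resolvent} contains the basic estimate. The theorems are proved in Sections~\ref{just}--\ref{two}, and Section~\ref{examples} gives examples. Two technical lemmas are proved in the appendices.

\subsection{Notation}

All L\'evy measures are symmetric. All coefficients are Borel, and even in $u$. The space $C_\infty$ consists of continuous functions vanishing at infinity, and $C^2_\infty$ of functions whose derivatives up to order two are in $C_\infty$. The spaces $C_b^2$ and $C_c^\infty$ have the usual meaning. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $p'=p/(p-1)$, and $M(D)$ for the Fourier multiplier with symbol $M$. The \emph{spectrum} of a function is the support of its Fourier transform. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

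A c\`adl\`ag process $X$ \emph{solves the martingale problem} for $L$ if $f(X_t)-\int_0^tLf(X_s)ds$ is a martingale for every $f\in C^2_\infty$. The problem is \emph{well posed} if for every initial distribution there is a solution, unique in law.

\section{Settings and the main results}\label{settings}

\subsection{Outline of the method}

Write $L=L_0+\fL$, where $L_0$ is a L\'evy generator with resolvent $R_\lambda$. The parametrix method estimates $\fL R_\lambda$ by adding the contributions of all scales, which requires a summability condition. We add them in $\ell^2$, by means of a square function built on the intrinsic scales of $\mu$. For \eqref{L1} this makes $\fL R_\lambda$ a contraction in $L^p$, and the scheme of Stroock and Varadhan \cite{SV79} applies.

For \eqref{L2} the occupation measure can be singular, so no $L^p$ argument of this kind is possible. Instead we group the scales into blocks of geometrically growing length. We show that the $L^{p'}$ norms of the mollified occupation measure grow slowly from block to block, and prove uniqueness among measures with such growth.

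For the converse, we let the intensity of jumps of size $r$ oscillate in $x$ with wavelength of order $r$. This slightly biases the position of the process at the scale $r$. If the squares of the biases have a large sum over a block of scales, their common sign can be read off from the position. The coefficient passes this sign on to the preceding block. Both signs then give consistent solutions.

\subsection{Overview of the problem}

The parametrix construction of \cite{KK13} was extended to H\"older coefficients in the leading part in \cite{KK17,CZ16,GS19,KKS21,MS22}; see also \cite{CKP26} for the martingale problem. Measurable perturbations of lower order are studied in \cite{Ji17,KuKu21}. Uniqueness under Dini-type conditions was proved in \cite{Ba88,Ji18}. Bass and Tang \cite{BT09} proved it for \eqref{L2} with isotropic stable $\mu$, assuming that $\kappa(x,u)(1+\ln^+(1/|u|))^{1+\eta}$ is continuous in $x$, uniformly in bounded $u$. They asked whether the logarithmic factor can be removed.

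The closest recent work is that of Dong, Jung and Kim \cite{DJK26}, which improves the Dini condition of \cite{Ry26}. For isotropic stable $\mu$ they develop the $L^p$ theory of \eqref{L2} when the modulus of $\kappa$ in $x$ is square-Dini. Adapting a construction of C.~Liu, they also show that this condition is sharp for the $L^p$ estimates. Jiang and Xu \cite{JX26} use coefficients oscillating on successive scales to disprove the integral Aleksandrov--Bakelman--Pucci estimate. To our knowledge, neither uniqueness beyond the square-Dini condition nor non-uniqueness for \eqref{L2} with a continuous coefficient was known. Many of these papers allow non-symmetric kernels or give pointwise bounds, which we do not.

Several ideas are borrowed. The separation of small and large jumps in Appendix~B is the one behind the compound kernel estimates of \cite{KK13}. The frequency splitting of the coefficient in Lemma~\ref{blocks} goes back to Coifman and Meyer \cite{CM78} and is used for stable-like operators in \cite{DJK26}. Passing a sign between blocks by a majority rule is the mechanism of Bramson and Kalikow \cite{BK93} for $g$-measures. Our two sufficient conditions have analogues in that theory \cite{JO03,JOP12}.

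\subsection{Main results}

Put
\[
\ell_\nu(r):=\int(|u|^2\wedge r^2)\,\nu(du),\qquad \ell:=\ell_\mu,\qquad h(r):=r^{-2}\ell(r).
\]
The following condition is assumed throughout.
\begin{itemize}
\item[\textbf{A1.}] $\mu\ne0$, and there are $\beta>1$ and $r_*>0$ such that
$\ell(r)\le\beta\int_{|u|\le r}(e\cdot u)^2\mu(du)$ for all $r\le r_*$ and all unit vectors $e$.
\end{itemize}
For $d=1$ this is condition A1 of \cite{KK13}, where $h(1/\xi)$ is denoted by $q^U(\xi)$. For small $t$ define $\rho_t$ by $h(1/\rho_t)=1/t$. Our condition on the perturbation is
\begin{itemize}
\item[\textbf{A2.}] $\displaystyle\int_0^1\Big(\frac{\ell_\nu(r)}{\ell(r)}\Big)^2\,\frac{d\ell(r)}{\ell(r)}<\infty$.
\end{itemize}

\begin{theorem}\label{t1}
Suppose that \textbf{A1} and \textbf{A2} hold, and let $L$ be given by \eqref{L1} with an arbitrary Borel coefficient $m$.
\begin{itemize}
\item[I.] The martingale problem for $L$ is well posed.
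\item[II.] Its solutions define a conservative, strongly continuous semigroup on $C_\infty$ with the strong Feller property. There is a transition density, and for every $s\in[1,\infty)$ and all small $t$
\[
\sup_x\|p_t(x,\cdot)\|_s\le C_s\,\rho_t^{\,d(1-1/s)} .
\]
\item[III.] If in addition $m$ is continuous in $x$ and $\int_0^1\frac{\ell_\nu(r)}{\ell(r)}\frac{dr}r<\infty$, then the generator is the closure of $(L,C^2_\infty)$ in $C_\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t2}
Suppose that \textbf{A1} holds and \textbf{A2} fails. Then each of the following occurs for some coefficient $m$ in \eqref{L1} which is continuous on $\R^d\times(\R^d\setminus\{0\})$.
\begin{itemize}
\item[I.] From every starting point the martingale problem has at least two solutions.
\item[II.] For no solution $X$ is the law of $X_t$ absolutely continuous for almost all $t$.
\end{itemize}
\end{theorem}

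\begin{remark}\label{rem}
a) Thus \textbf{A2} is necessary and sufficient for well-posedness for all $m$, and also for the existence of a density for all $m$. The measure $\nu$ need not be absolutely continuous with respect to $\mu$.

b) If $\nu=w(|u|)\mu$ with $w$ bounded and non-decreasing, then \textbf{A2} is equivalent to $\int_0^1w^2\,d\ell/\ell<\infty$; see Appendix~A. For $w(r)=c(1\wedge r^\eps)$, the case of \cite{KK13}, the ratio $\ell_\nu/\ell$ decays like a power of $r$ by \eqref{moment}. Then both \textbf{A2} and the integral condition in III hold.
\end{remark}

For the operator \eqref{L2} put $\omega(r):=\sup\{|\kappa(x,u)-\kappa(y,u)|:\ |x-y|\le r,\ u\in\R^d\}$ and
\[
[\kappa]:=\limsup_{r\to0}\ \omega(r)\sqrt{\ln(1/\ell(r))}.
\]

\begin{theorem}\label{t3}
Suppose that \textbf{A1} holds, and let $L$ be given by \eqref{L2}.
\begin{itemize}
\item[I.] There is $\eps_0=\eps_0(d,\beta,\Lambda)>0$ such that, if $[\kappa]<\eps_0$, the martingale problem is well posed and defines a Feller process.
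\item[II.] For every $\eps>0$ there is a jointly continuous $\kappa$ with $1\le\kappa\le1+\eps$ and $[\kappa]<\infty$ for which the martingale problem has at least two solutions from every starting point.
\item[III.] There is $\kappa$ with $[\kappa]=0$ for which the process has no transition density.
\end{itemize}
\end{theorem}

Since $\ell(r)\ge cr^2$ for small $r$, we have $[\kappa]=0$ whenever $\omega(r)=o((\ln1/r)^{-1/2})$. This includes every square-Dini modulus. We do not determine the best value of $\eps_0$.

\section{Estimation of the resolvent}\label{resolvent}

In this section and in Section~\ref{unique} the constants depend only on $d,\beta,\Lambda$ and the Lebesgue exponents.

\subsection{Intrinsic scales}

Rescaling space and time, we assume $r_*=1$ and $\ell(1)=1$. This affects neither \textbf{A2} nor $[\kappa]$. Put $\alpha:=2/\beta$ and $\theta:=\alpha/2\in(0,1)$. For almost all $r\le1$,
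\[
r\ell'(r)=2r^2\mu(|u|>r)=2\ell(r)-2\int_{|u|\le r}|u|^2\mu(du)\le(2-\alpha)\ell(r),
\]
and therefore
\begin{equation}\label{scaling}
h(s)\ge(r/s)^\alpha h(r),\qquad 0<s\le r\le1 .
\end{equation}
The function $\ell$ is non-decreasing, $\ell(0+)=0$, and $\ell(r/2)\ge\ell(r)/4$. Hence the sets
\[
J_k:=\{j\ge0:\ 4^{-k-1}<\ell(2^{-j})\le4^{-k}\},\qquad k\ge0,
\]
are consecutive non-empty finite intervals of integers. Put $r_k:=2^{-\min J_k}$ and $h_j:=h(2^{-j})$. Then
\begin{equation}\label{scales}
r_0=1,\quad r_{k+1}\le r_k/2,\quad 4^{-k-1}<\ell(r_k)\le4^{-k},\quad h_j\asymp4^{j-k}\ \ (j\in J_k).
\end{equation}
Let $I_k:=\{r_{k+1}<|u|\le r_k\}$, and define
\[
a_k(\nu):=4^k\int_{I_k}|u|^2\nu(du),\qquad b_k(\nu):=\int W_k\,d\nu,\qquad
W_k(u):=\begin{cases}4^k|u|^2,&|u|\le r_k,\\ 4^kr_k^{2-\theta}(|u|\wedge1)^\theta,&|u|>r_k.\end{cases}
\]

\begin{lemma}\label{lscales}
a) \textbf{A2} holds $\iff\sum_ka_k(\nu)^2<\infty\iff\sum_kb_k(\nu)^2<\infty$.

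b) $a_k(\mu)\le1$ and $b_k(\mu)\le C$. There are $c$ and $n_*$ such that any $n_*$ consecutive indices include one with $a_k(\mu)\ge c$.
\end{lemma}
The proof is in Appendix~A.

\subsection{The square function}

Fix a smooth radial $\phi$ with $\phi=1$ on $\{|\xi|\le1\}$ and $\phi=0$ on $\{|\xi|\ge2\}$. Put $\varphi_0:=\phi$ and $\varphi_j(\xi):=\phi(2^{-j}\xi)-\phi(2^{1-j}\xi)$ for $j\ge1$, and let
\[
\Delta_k:=\sum_{j\in J_k}\varphi_j(D),\qquad S_k:=\sum_{l<k}\Delta_l=\phi(2r_kD)\quad(k\ge1).
\]
The symbol of $S_k$ equals $1$ for $|\xi|\le1/(2r_k)$ and vanishes for $|\xi|\ge1/r_k$.

Let $\chi_j(x):=1+(2^j(|x|\wedge1))^\theta$. If $M$ is the Fourier transform of a finite measure $\check M$, put $\|M\|_{(j)}:=\int\chi_j\,d|\check M|$. Since $\chi_j-1$ is subadditive, this norm is submultiplicative. Integration by parts shows that
\begin{equation}\label{smooth}
\|M\|_{(j)}\le C\max_{|a|\le d+2}2^{j|a|}\|\partial^aM\|_\infty\qquad\text{if }\operatorname{supp}M\subset\{|\xi|\le2^{j+2}\}.
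\end{equation}
Let $L_0f:=\int\delta_uf\,\kappa_0(u)\mu(du)$ with $\Lambda^{-1}\le\kappa_0\le\Lambda$, and let $q_0$ be its characteristic exponent. The resolvent $R_\lambda:=(\lambda+q_0(D))^{-1}$ is the convolution with a positive measure of mass $1/\lambda$. We always take $\lambda\ge1$.

\begin{lemma}\label{lmult}
a) Let $M=\sum_jM_j$ be a finite sum with $\operatorname{supp}M_j\subset\operatorname{supp}\varphi_j$ and $\|M_j\|_{(j)}\le1$. Then $\|M(D)g\|_p\le C\|g\|_p$ for $1<p<\infty$.

b) $\|\varphi_j/(\lambda+q_0)\|_{(j)}\le C/(\lambda+h_j)$.

c) Let $1<p_1<p_2\le\infty$ and $s:=d/p_1-d/p_2<\alpha$. Then $\|R_{1/t}g\|_{p_2}\le Ct\rho_t^s\|g\|_{p_1}$ for $t\le1$. In particular, for $p>1\vee(d/\alpha)$ the operator $R_\lambda$ maps $L^p$ into $C_\infty$, and $\|R_\lambda g\|_\infty\le C\|g\|_p$.
\end{lemma}
The proof is in Appendix~B. Part a), applied with random signs, and Khintchine's inequality give
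\begin{equation}\label{LP}
\Big\|\Big(\sum_k|\Delta_kg|^2\Big)^{1/2}\Big\|_p\le C\|g\|_p,\qquad1<p<\infty .
\end{equation}
Put $\fN_\nu f(x):=\int|\delta_uf(x)|\,\nu(du)$. Both uniqueness results rest on the following estimate.

\begin{proposition}\label{square}
For every L\'evy measure $\nu\neq0$ and $1<p<\infty$,
\[
\Big\|\Big(\sum_kb_k(\nu)^{-2}\,(\fN_\nu\Delta_kR_\lambda g)^2\Big)^{1/2}\Big\|_p\le C\|g\|_p ,
\]
where $C$ does not depend on $\nu$ or $\lambda$.
\end{proposition}

\begin{proof}
Let $j\in J_k$, so that $2^{-j}\le r_k$. We claim that
\begin{equation}\label{cos}
\|(1-\cos\xi\cdot u)\,\phi(2^{-j-1}\xi)\|_{(j)}\le C4^{j-k}W_k(u).
\end{equation}
For $|u|\le2^{-j}$ the left side is at most $C4^j|u|^2$ by \eqref{smooth}, which is the claim. For $|u|>2^{-j}$ it is at most $C\chi_j(u)\le C(2^j(|u|\wedge1))^\theta$. If $|u|\le r_k$, this is at most $C4^j|u|^2$. If $|u|>r_k$, we multiply it by $(2^jr_k)^{2-\theta}\ge1$. In both cases \eqref{cos} follows.

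Fix non-zero vectors $u_0,\dots,u_K$ and signs $\fs_0,\dots,\fs_K$, and put
\[
M_j(\xi):=\fs_k\,\frac{\cos(\xi\cdot u_k)-1}{W_k(u_k)}\,\frac{\varphi_j(\xi)}{\lambda+q_0(\xi)},\qquad j\in J_k,\ k\le K.
\]
By \eqref{cos}, \eqref{scales} and Lemma~\ref{lmult}.b), $\|M_j\|_{(j)}\le C$. Lemma~\ref{lmult}.a) and Khintchine's inequality give
\[
\Big\|\Big(\sum_{k\le K}W_k(u_k)^{-2}|\delta_{u_k}\Delta_kR_\lambda g|^2\Big)^{1/2}\Big\|_p\le C\|g\|_p .
\]
Now let $u_k$ be independent, with the laws $W_k\nu/b_k(\nu)$. Take expectations, apply Minkowski's inequality in $L^p(\ell^2)$, and let $K\to\infty$.
\end{proof}

\subsection{Facts about martingale problems}

Consider operators $Lf(x)=\int\delta_uf(x)N(x,du)$ whose kernels are dominated by one L\'evy measure $\bar\nu$. For a solution $X$ and $\lambda>0$ define the \emph{occupation measure}
\[
\pi(A):=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb P(X_t\in A)\,dt .
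\]
It is a probability measure. A cut-off argument extends the martingale property to $C_b^2$, so
\begin{equation}\label{res}
\int(\lambda-L)f\,d\pi=\lambda\,\E f(X_0),\qquad f\in C_b^2 .
\end{equation}
We use four standard facts; see \cite{St75} and the indicated results of \cite{EK86}.
\begin{itemize}
\item[F1.] For a solution started at $x$, $\mathbb P(\sup_{s\le t}|X_s-x|>R)\le Ct\ell_{\bar\nu}(R)/R^2$. Solutions for such operators $L_n$, with convergent initial laws, form a relatively compact sequence in the Skorokhod space. If $L_nf\to Lf$ uniformly and $Lf$ is continuous for all $f\in C_c^\infty$, then every limit point solves the problem for $L$ (Theorems 3.9.1, 3.9.4, Lemma 4.5.1).
\item[F2.] A solution exists when $L$ is a L\'evy generator, possibly zero, plus a jump operator of bounded intensity (Proposition 4.10.2).
\item[F3.] If for every initial law any two solutions have the same one-dimensional distributions, then they have the same law and are strong Markov (Theorem 4.4.2, Corollary 4.4.3).
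\item[F4.] Suppose that solutions for $L$ exist for every initial law, and that every point has a neighbourhood on which $L$ coincides with an operator whose problem is well posed. Then the problem for $L$ is well posed (Theorems 4.6.1, 4.6.2).
\end{itemize}

\section{Justification procedure. Proof of Theorem~\ref{t1}}\label{just}

Here $\kappa_0=1$, $\fL:=L-L_0$ and $\fN:=\fN_\nu$, so that $|\fL f|\le\fN f$. Constants may depend on $\nu$, but not on $m$.

\emph{Step 1. The semigroup in $L^p$.} Let $1<p<\infty$, and let $\nu^\eta$ be the restriction of $\nu$ to $\{|u|\le\eta\}$. For $g\in L^p$ we have $R_\lambda g=\sum_k\Delta_kR_\lambda g$ in $L^p$. Proposition~\ref{square} and the Cauchy--Schwarz inequality give
\[
\|\fN R_\lambda g\|_p\le\Big[C\Big(\sum_kb_k(\nu^\eta)^2\Big)^{1/2}+\frac{2\nu(|u|>\eta)}\lambda\Big]\|g\|_p .
\]
By Lemma~\ref{lscales}.a) and dominated convergence, the first term tends to $0$ as $\eta\to0$. Hence
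\begin{equation}\label{small}
\sup_{\|g\|_p\le1}\|\fN R_\lambda g\|_p\to0,\qquad\lambda\to\infty .
\end{equation}
So $\fL$ has relative bound zero with respect to $L_0$ on its domain $\mathcal H_p:=R_\lambda L^p$.

A symmetric Markov semigroup is analytic in $L^p$ \cite[Ch.~III, Theorem 1]{Ste70b}, and perturbations of relative bound zero preserve analyticity \cite[Theorem III.2.10]{EN00}. Therefore $(L,\mathcal H_p)$ generates an analytic semigroup $T_t$ in $L^p$, and
\[
\|T_tg\|_p+t\|L_0T_tg\|_p\le C\|g\|_p,\qquad t\le1.
\]
For large $\lambda$ its resolvent is $R_\lambda(I-\fL R_\lambda)^{-1}$. By the Neumann series, the semigroups for different $p$ are consistent.

Writing $T_t=R_{1/t}(1/t-L_0)T_t$, we get from Lemma~\ref{lmult}.c) that $\|T_tg\|_{p_2}\le C\rho_t^s\|g\|_{p_1}$. We compose finitely many such bounds and use $\rho_{t/n}\le n^{1/\alpha}\rho_t$. This gives, for every $p\in(1,\infty)$,
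\begin{equation}\label{ultra}
T_tg\in C_\infty,\qquad\|T_tg\|_\infty\le C\rho_t^{d/p}\|g\|_p,\qquad g\in L^p,\ t\le1 .
\end{equation}

\emph{Step 2. Uniqueness.} Fix $p>1\vee(d/\alpha)$, and take $\lambda$ so large that the supremum in \eqref{small} is at most $1/2$. Let $X$ be any solution, with occupation measure $\pi$. Let $\zeta_\eps\in C_c^\infty$ be an even non-negative mollifier, $g\in C_c^\infty$, and $f:=R_\lambda g$. Since $|\fL(f*\zeta_\eps)|\le(\fN f)*\zeta_\eps$, identity \eqref{res} for $f*\zeta_\eps$ gives
\[
\int g\,(\pi*\zeta_\eps)\,dx\le\lambda\|f\|_\infty+\int\fN f\,(\pi*\zeta_\eps)\,dx\le\big(C\lambda+\tfrac12\|\pi*\zeta_\eps\|_{p'}\big)\|g\|_p .
\]
The norm $\|\pi*\zeta_\eps\|_{p'}$ is finite, so it is at most $2C\lambda$. Letting $\eps\to0$, we obtain
\begin{equation}\label{krylov}
\int|g|\,d\pi\le C\lambda\|g\|_p,\qquad g\in L^p.
\end{equation}
Consequently the identity $\int(I-\fL R_\lambda)g\,d\pi=\lambda\E R_\lambda g(X_0)$ extends from $C_c^\infty$ to $L^p$. It yields $\int g\,d\pi=\lambda\E\,(\lambda-L)^{-1}g(X_0)$ for all large $\lambda$.

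For $g\in C_c^\infty$ the map $t\mapsto T_tg$ is continuous and exponentially bounded in $\mathcal H_p\subset C_\infty$. By uniqueness of the Laplace transform,
\begin{equation}\label{ident}
\E g(X_t)=\E\,T_tg(X_0),\qquad t\ge0 .
\end{equation}
Uniqueness follows from F3.

\emph{Step 3. Existence.} Let $L_n$ have the coefficient $m(x,u)\mathbf 1_{\{|u|>1/n\}}$. By F2 and F1 there are solutions $X^n$ with the given initial law, and a subsequence converges to some $X$. The bound \eqref{krylov} holds for all $X^n$ with the same constant, and hence for $X$.

For $f\in C_c^\infty$ we have $L_nf\to Lf$ uniformly, and $Lf\in L^p$. Approximate $Lf$ in $L^p$ by continuous functions with compact support. By \eqref{krylov}, the resulting error in $\E\int_0^tLf(X^n_s)ds$ is small uniformly in $n$, and also for $X$. So the martingale property passes to the limit. This proves I.

\emph{Step 4. Regularity.} By \eqref{ident} and \eqref{ultra}, the transition probabilities have densities with the bound stated in II, and $T_tg(x)=\E^xg(X_t)$ for $g\in L^p$. Thus $T_t$ extends to a contraction semigroup on $C_\infty$. It is strongly continuous, because $\|T_tf-f\|_\infty\le t\|Lf\|_\infty$ for $f\in C^2_\infty$.

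Take cut-off functions $\psi_n\uparrow1$ in $C_c^\infty$. By Dini's theorem, $T_t\psi_n\to1$ locally uniformly. So for bounded Borel $g$ the continuous functions $T_t(g\psi_n)$ converge locally uniformly to $\E^xg(X_t)$. This is the strong Feller property, and II is proved.

Under the assumptions of III, $L$ maps $C^2_\infty$ into $C_\infty$, so it is a restriction of the generator. By Lemma~\ref{lmult}.b) and \eqref{smooth},
\[
\|\delta_u\varphi_j(D)R_\lambda g\|_\infty\le C(1\wedge4^j|u|^2)(\lambda+h_j)^{-1}\|g\|_\infty .
\]
Hence, for $g\in C_c^\infty$ and large $\lambda$,
\[
\|\fL R_\lambda g\|_\infty\le C\sum_j\frac{4^j\ell_\nu(2^{-j})}{\lambda+4^j\ell(2^{-j})}\,\|g\|_\infty\le\tfrac12\|g\|_\infty .
\]
Therefore the range $(\lambda-L)C^2_\infty\supset(I-\fL R_\lambda)C_c^\infty$ is dense in $C_\infty$, which proves III. \qed

\section{Continuous coefficients. Proof of Theorem~\ref{t3}.I}\label{unique}

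\subsection{Freezing the coefficient}

For any bounded $\kappa\ge0$ which is continuous in $x$, solutions exist: apply F2 and F1 to $\kappa\mathbf 1_{\{|u|>1/n\}}$. If the problem is well posed, F1 shows that the law of the solution depends continuously on the starting point. Together with the exit estimate in F1, this gives the Feller property. It remains to prove uniqueness.

Choose $\eta\le r_1/2$ so that $\omega(r)\le\eps_0(\ln1/\ell(r))^{-1/2}$ for $r\le2\eta$. By F4 we may replace $\kappa(x,u)$ by $\kappa(Px,u)$, where $P$ is the nearest point projection onto a closed ball with centre $x_0$ and radius $\eta$. Put $\kappa_0:=\kappa(x_0,\cdot)$, $m:=\kappa(P\cdot,\cdot)-\kappa_0$ and $\eps:=2\eps_0$. Since $|Px-Py|\le|x-y|\wedge2\eta$, we get from \eqref{scales}
\begin{equation}\label{mod}
|m|\le\eps,\qquad|m(x,u)-m(y,u)|\le\eps(k+1)^{-1/2}\quad\text{for }|x-y|\le r_k .
\end{equation}
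Now $L=L_0+\fL$ with $\fL f=\int\delta_uf\,m(\cdot,u)\mu(du)$. Write $\fN:=\fN_\mu$ and fix $p:=1+d/\alpha$.

\subsection{Blocks of scales}

Let $m_0:=0$ and $m_n(\cdot,u):=S_{2^n}m(\cdot,u)$ for $n\ge1$. With $k=2^n$ we have $m_n(x,u)=\int\check\phi(z)m(x-2r_kz,u)dz$. For $|z|\le2^{k/2-1}$ we have $2r_k|z|\le r_{k/2}$, and \eqref{mod} applies. The remaining part of the integral of $|\check\phi|$ is $O(2^{-k/2})$. Hence
\begin{equation}\label{mn}
|m_n|\le C\eps,\qquad|m-m_n|\le C\eps2^{-n/2},\qquad n\ge0 .
\end{equation}

Put $K_0:=\{0,\dots,7\}$ and $K_n:=\{k:2^{n+2}\le k<2^{n+3}\}$ for $n\ge1$. Let $\tau_n:=r_{2^{n+3}}$. Denote by $\mathcal B_n$ the space of $L^p$ functions with spectrum in $\{|\xi|\le2/\tau_n\}$; it is contained in $C^2_\infty$. For $g\in L^p$ put $f:=R_\lambda g$ and $f_n:=\sum_{k\in K_n}\Delta_kf$, and define
\[
U_n:=\int\delta_uf_n\,m_n(\cdot,u)\,\mu(du),\qquad V_{n,l}:=\int\delta_uf_n\,(m_{l+1}-m_l)(\cdot,u)\,\mu(du).
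\]
Then $\fL f_n=U_n+\sum_{l\ge n}V_{n,l}$, and the series converges uniformly.

\begin{lemma}\label{blocks}
For $l\ge n$ we have $U_n\in\mathcal B_n$, $V_{n,l}\in\mathcal B_l$, and
\[
\|\fN f_n\|_p\le C2^{n/2}\|g\|_p,\qquad\|V_{n,l}\|_p\le C\eps2^{(n-l)/2}\|g\|_p,\qquad\|U_n\|_p\le C\eps\|g\|_p .
\]
\end{lemma}

\begin{proof}
The spectra of $f_n$ and $m_n$ lie in $\{|\xi|\le1/\tau_n\}$, and that of $m_{l+1}$ lies in $\{|\xi|\le1/\tau_l\}$. This gives the claims about the spectra.

Put $F:=(\sum_k(\fN\Delta_kf)^2)^{1/2}$. By Proposition~\ref{square} and Lemma~\ref{lscales}.b), $\|F\|_p\le C\|g\|_p$. The first bound follows from $\fN f_n\le|K_n|^{1/2}F$. The second follows from the first and \eqref{mn}.

Finally, $U_0=0$. For $n\ge1$ write $U_n=\sum_{k\in K_n}G_k$, where $G_k:=\int\delta_u\Delta_kf\,m_n(\cdot,u)\mu(du)$. The spectrum of $\Delta_kf$ lies in $\{1/(2r_k)\le|\xi|\le1/r_{k+1}\}$, and that of $m_n$ in $\{|\xi|\le1/(4r_k)\}$. So the spectrum of $G_k$ lies in $\{1/(4r_k)\le|\xi|\le2/r_{k+1}\}$, and $G_k=\sum_{|i|\le2}\Delta_{k+i}G_k$. By duality and \eqref{LP} in $L^{p'}$,
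\[
\|U_n\|_p\le C\Big\|\Big(\sum_k|G_k|^2\Big)^{1/2}\Big\|_p\le C\eps\|F\|_p .\qedhere
\]
\end{proof}

\subsection{Growth of the occupation measure, and uniqueness}

Fix an even Schwartz function $\zeta\ge0$ with $\zeta(0)>0$ and spectrum in $\{|\xi|\le1/2\}$. Fix also an even Schwartz function $\Phi$ whose Fourier transform equals $1$ on $\{|\xi|\le2\}$. Put $\zeta_n:=\tau_n^{-d}\zeta(\cdot/\tau_n)$ and $\Phi_n:=\tau_n^{-d}\Phi(\cdot/\tau_n)$.

Let $\pi$ be the occupation measure of a solution, with $\lambda\ge1$, and put $N_n:=\|\zeta_n*\pi\|_{p'}<\infty$. The function $|\Phi|$ is dominated by a series of translates of $\zeta$ with summable coefficients. Since $\pi\ge0$, this gives $\||\Phi_n|*\pi\|_{p'}\le CN_n$.

For $V\in\mathcal B_n$ we have $|V|\le|\Phi_n|*|V|$. Applying this to $\delta_uf_n$, we also get $\fN f_n\le|\Phi_n|*\fN f_n$. Therefore
\begin{equation}\label{band}
\int|V|\,d\pi\le CN_n\|V\|_p\quad(V\in\mathcal B_n),\qquad\int\fN f_n\,d\pi\le CN_n2^{n/2}\|g\|_p .
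\end{equation}
By \eqref{mn}, $|\fL f_n|\le|U_n|+C\eps2^{-n/2}\fN f_n$. Hence $\int|\fL f_n|d\pi\le C\eps N_n\|g\|_p$.

Take $g=\zeta_n*g_0$ with $\|g_0\|_p\le1$. Then $f=f_0+\dots+f_n$, and \eqref{res} reads
\begin{equation}\label{res2}
\int g\,d\pi=\lambda\E f(X_0)+\int\fL f\,d\pi .
\end{equation}
Taking the supremum over $g_0$ and using Lemma~\ref{lmult}.c), we obtain $N_n\le C\lambda+C\eps\sum_{i\le n}N_i$. So the finite quantity $N_n^*:=\max_{i\le n}2^{-i/4}N_i$ satisfies $N_n^*\le C\lambda+C\eps N_n^*$. If $\eps$ is small, we conclude that
\begin{equation}\label{growth}
N_n\le C\lambda2^{n/4},\qquad n\ge0 .
\end{equation}

Now let $\bar\pi$ be the difference of the occupation measures of two solutions with the same initial law. By \eqref{band} and \eqref{growth},
\[
D^*:=\sup_n\,2^{-n/4}\sup\Big\{\Big|\int V\,d\bar\pi\Big|:\ V\in\mathcal B_n,\ \|V\|_p\le1\Big\}<\infty .
\]
Let $g\in\mathcal B_n$ with $\|g\|_p\le1$. Then $f=f_0+\dots+f_{n+1}$, and \eqref{res2} and Lemma~\ref{blocks} give
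\[
\Big|\int g\,d\bar\pi\Big|=\Big|\int\fL f\,d\bar\pi\Big|\le C\eps D^*\sum_{i\le n+1}\ \sum_{l\ge i}2^{(i-l)/2}\,2^{l/4}\le C\eps D^*2^{n/4}.
\]
Thus $D^*\le C\eps D^*$. For small $\eps$ this forces $D^*=0$, that is, $\bar\pi=0$. This holds for all $\lambda\ge1$, so the one-dimensional distributions agree, and F3 completes the proof. \qed

\section{Construction of two solutions. Proofs of Theorems~\ref{t2} and \ref{t3}.II--III}\label{two}

In this section the constants depend only on $d$ and $\beta$.

\subsection{Oscillating coefficients}

Fix an integer $G\ge4$, integers $1\le k_1<k_2<\dots$ with $k_{i+1}-k_i\ge G$, and numbers $0<w_i\le1\wedge a_{k_i}(\nu)$. Take a continuous radial function with values in $[0,1]$ which equals $1$ on $I_{k_i}$ and vanishes outside $\{r_{k_i+2}\le|u|\le2r_{k_i}\}$. A suitable multiple $\psi_i$ of it satisfies
\begin{equation}\label{psi}
4^{k_i}\int|u|^2\psi_i\,d\nu=w_i,\qquad0\le\psi_i\le w_i/a_{k_i}(\nu)\le1 .
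\end{equation}
The supports of the $\psi_i$ are disjoint. Choose a coordinate vector $e$, depending on $i$, with $\int(e\cdot u)^2\psi_i\,d\nu\ge d^{-1}\int|u|^2\psi_i\,d\nu$. Put $\xi_i:=e/r_{k_i}$, $E_\xi(x):=\cos\xi\cdot x$ and $e_i:=E_{\xi_i}$. We consider the operator \eqref{L1} with
\begin{equation}\label{coef}
m(x,u):=\frac12\sum_i\psi_i(u)\big(1+\sigma_i(x)e_i(x)\big),
\end{equation}
where the functions $\sigma_i$ are continuous and $|\sigma_i|\le1$.

Let $H_i:=h(r_{k_i})$ and $\vartheta:=2^{-\theta G}$. By \eqref{scaling},
\begin{equation}\label{H}
H_l\le\vartheta^{2(i-l)}H_i,\qquad l\le i .
\end{equation}
Let $q$ be the characteristic exponent of $\mu$, and put $q_l(\xi):=\frac12\int(1-\cos\xi\cdot u)\psi_l\,d\nu$ and $\bar q:=q+\sum_lq_l$. Then
\[
LE_\xi=-Q(\cdot,\xi)E_\xi,\qquad Q(x,\xi):=\bar q(\xi)+\sum_l\sigma_l(x)e_l(x)q_l(\xi).
\]
For $\xi\in\{\xi_i,2\xi_i\}$ we have
\begin{equation}\label{ql}
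q(\xi)\asymp H_i,\qquad q_i(\xi_i)\ge cw_iH_i,\qquad q_l(\xi)\le Cw_l\vartheta^{|i-l|}H_i .
\end{equation}
The first two relations follow from \textbf{A1}, \eqref{psi} and the inequality $1-\cos t\ge t^2/3$ for $|t|\le2$. For the third, if $l\ge i$, use $q_l(\xi)\le|\xi|^24^{-k_l}w_l$. If $l<i$, use
\[
q_l(\xi)\le\int\psi_l\,d\nu\le4^{-k_l}r_{k_l+2}^{-2}w_l\le Cw_lh(r_{k_l+2})
\]
and \eqref{scaling}.

Put $c_i:=q_i(\xi_i)/\bar q(\xi_i)$ and $\bar c_i:=\sum_{l\ne i}\vartheta^{|i-l|}c_l$. By \eqref{ql}, $c_i\le1$, $c_i\asymp w_i$, and $\bar q(\xi)\asymp H_i$, $Q(x,\xi)\le CH_i$ for the same two values of $\xi$. Moreover,
\begin{equation}\label{Q}
\frac{Q(x,\xi_i)}{\bar q(\xi_i)}=1+c_i\sigma_i(x)e_i(x)+O(\bar c_i),\qquad\frac{Q(x,2\xi_i)}{\bar q(2\xi_i)}=1+O(c_i+\bar c_i).
\end{equation}

\subsection{Reading the sign}

For a finite interval $B$ of indices put
\[
v_B:=\sum_{i\in B}c_i^2,\qquad Z_B:=\sum_{i\in B}c_ie_i,\qquad\Theta_B:=(-1)\vee\big(-4Z_B/v_B\big)\wedge1 .
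\]
Fix a sign $\fs=\pm1$ and $\eta\in(0,1]$. Suppose that all $\sigma_i$ with $i\in B$ equal one function $\sigma$, and let
\[
Y_i:=\sum_{l\in B,\ l\le i}c_l\big(e_l+\fs c_l/2\big).
\]
We shall need the condition
\begin{equation}\label{mix}
\int|Y_i|\,|\sigma-\fs|\,d\pi\le2\eta\int|Y_i|\,d\pi+C_0,\qquad i\in B .
\end{equation}
It is trivial if $\sigma\equiv\fs$. The next lemma gives another sufficient condition and fixes the constant $C_0=C_0(d,\beta)$.

\begin{lemma}\label{lmix}
Suppose that the martingale problem for $L$ is solved by a Feller process, and let $\Pi_\lambda(x,\cdot)$ be its occupation measures. Let $\lambda'\ge H_{\max B}$, and suppose that $\Pi_{\lambda'}(z,\{\sigma\ne\fs\})\le\eta$ for all $z$. Then \eqref{mix} holds for $\pi=\Pi_\lambda(x,\cdot)$, for all $x$ and all $\lambda\le\lambda'$.
\end{lemma}

\begin{proof}
By the resolvent identity, $\Pi_\lambda=\big(\frac\lambda{\lambda'}I+(1-\frac\lambda{\lambda'})\Pi_\lambda\big)\Pi_{\lambda'}$. So $\pi$ is a mixture of the measures $\Pi_{\lambda'}(z,\cdot)$, and it suffices to treat $\pi=\Pi_{\lambda'}(z,\cdot)$.

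Apply \eqref{res} to $f(y)=1-\cos\xi_l\cdot(y-z)$. Since $f(z)=0$ and $|Lf|\le CH_l$, we get $\int f\,d\pi\le CH_l/\lambda'$. As $|e_l-e_l(z)|^2\le2f$, it follows from \eqref{H} that
\[
\int|Y_i-Y_i(z)|\,d\pi\le C\sum_{l\in B}(H_l/\lambda')^{1/2}\le C .
\]
Hence the left side of \eqref{mix} is at most $2\eta|Y_i(z)|+C\le2\eta\int|Y_i|d\pi+C_0$.
\end{proof}

\begin{lemma}\label{lconc}
Let $\pi$ be the occupation measure of any solution, with $\lambda\le H_{\min B}$. Suppose that \eqref{mix} holds, $v_B\ge1$, $\vartheta\le\eta$, and $c_i\le\eta$ for $i\in B$. Then
\[
\pi(\Theta_B\ne\fs)\le C_1\big(v_B^{-1}+\eta^2\big),\qquad C_1=C_1(d,\beta).
\]
\end{lemma}

\begin{proof}
Write $v:=v_B$. We have $L(fg)=fLg+gLf+\Gamma(f,g)$, where $\Gamma(f,g)(x)$ is the integral of $(f(x+u)-f(x))(g(x+u)-g(x))$ against the jump kernel. Also $\Gamma(E_\xi,E_\xi)\le2Q(\cdot,\xi)$. By \eqref{res}, $|\int Lf\,d\pi|\le2\lambda\|f\|_\infty$.

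Let $l<i$ belong to $B$, and let $\xi\in\{\xi_i,2\xi_i\}$. Take $f=e_lE_\xi$, and then $f=E_\xi$. The Cauchy--Schwarz inequality for $\Gamma$ and \eqref{H} give
\[
\Big|\int e_l\,LE_\xi\,d\pi\Big|\le2\lambda+CH_l+C\sqrt{H_lH_i}\le C\vartheta^{i-l}H_i,\qquad\Big|\int LE_\xi\,d\pi\Big|\le2\vartheta^{i-\min B}H_i .
\]
Consequently
\begin{equation}\label{orth}
\Big|\int Y_{i-1}\,E_\xi\,\frac{Q(\cdot,\xi)}{\bar q(\xi)}\,d\pi\Big|\le C\epsilon_i,\qquad\epsilon_i:=\bar c_i+v\vartheta^{i-\min B}.
\end{equation}
Since $2e_i^2=1+E_{2\xi_i}$,
\[
e_i+\frac{\fs c_i}2=e_i(1+c_i\sigma e_i)+c_i(\fs-\sigma)e_i^2-\frac{\fs c_i}2E_{2\xi_i}.
\]
Multiply by $Y_{i-1}$ and integrate. Use \eqref{Q} and \eqref{orth} for the first and third terms, and \eqref{mix} for the second. This gives
\begin{equation}\label{cross}
\Big|\int Y_{i-1}\Big(e_i+\frac{\fs c_i}2\Big)d\pi\Big|\le C(\epsilon_i+c_i)+C(\bar c_i+\eta c_i)\int|Y_{i-1}|\,d\pi .
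\end{equation}

Next, $\sum_{i\in B}c_i\bar c_i\le C\vartheta v$. Indeed, pairs of indices inside $B$ contribute at most $C\vartheta v$, because $2c_ic_l\le c_i^2+c_l^2$. Pairs with one index outside $B$ contribute at most $C\vartheta$, because $c_ic_l\le1$. It follows that $\sum_{i\in B}c_i\epsilon_i\le Cv$.

Put $V:=\max_{i\in B}\int Y_i^2d\pi$. Expand $Y_i^2=(Y_{i-1}+c_i(e_i+\fs c_i/2))^2$, use \eqref{cross}, and sum over $i$. We obtain $V\le Cv+C\eta v\sqrt V$, and hence $V\le C(v+\eta^2v^2)$.

If $\Theta_B\ne\fs$, then $\fs Z_B>-v/4$, and so $\fs Y_{\max B}=\fs Z_B+v/2>v/4$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{pmain}
There are $G\ge4$ and $w_*,A>0$, depending only on $d$ and $\beta$, such that the following holds for the coefficient \eqref{coef} whenever all $w_i\le w_*$.
\begin{itemize}
\item[a)] Let the indices be split into consecutive finite intervals $B_1,B_2,\dots$ with $\sum_{i\in B_n}w_i^2\ge A$, and let $\sigma_i:=\Theta_{B_{n+1}}$ for $i\in B_n$. Then there are at least two solutions from every starting point.
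\item[b)] Let $\sum_iw_i^2=\infty$ and $\sigma_i\equiv1$. Then for no solution is the law of $X_t$ absolutely continuous for almost all $t$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $\eta\le1/4$ with $C_1\eta\le1/2$. Then choose $G$ so that $\vartheta\le\eta$, and $w_*$ so that $c_i\le\eta$. Finally choose $A$ so that $\sum_{i\in B}w_i^2\ge A$ implies $v_B\ge1\vee(2C_1/\eta)$. For such $B$ the bound in Lemma~\ref{lconc} is at most $\eta$.

a) Fix $\fs$ and $N$. Define $L^{\fs,N}$ by keeping $\sigma_i$ on $B_1,\dots,B_{N-1}$, and putting $\sigma_i\equiv\fs$ on $B_N$ and $\sigma_i\equiv0$ on all later blocks. This operator is a L\'evy generator plus a bounded jump operator which preserves $C_\infty$. So it generates a Feller process. Let $\Pi_\lambda$ be its occupation measures, and put $\lambda_n:=H_{\min B_n}$. We claim that for $1\le n\le N$
\begin{equation}\label{induct}
\Pi_\lambda(x,\{\Theta_{B_n}\ne\fs\})\le\eta\qquad\text{for all }x\in\R^d,\ \lambda\le\lambda_n .
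\end{equation}
For $n=N$ this is Lemma~\ref{lconc}. Suppose that \eqref{induct} holds for $n+1$. Then Lemma~\ref{lmix} with $\lambda'=\lambda_{n+1}$ gives \eqref{mix} for $B_n$, and Lemma~\ref{lconc} gives \eqref{induct} for $n$. In particular,
\begin{equation}\label{sign}
\fs\int\Theta_{B_1}(y)\,\Pi_{\lambda_1}(x,dy)\ge1-2\eta\ge\tfrac12 .
\end{equation}

The kernels of $L^{\fs,N}$ and $L$ differ only on a ball in $u$ which shrinks to $0$ as $N\to\infty$. So $L^{\fs,N}f\to Lf$ uniformly for $f\in C_c^\infty$, and $Lf$ is continuous. By F1, the processes started at $x$ converge along a subsequence to a solution $X^\fs$ for $L$. Since $\Theta_{B_1}$ is bounded and continuous, \eqref{sign} passes to the limit. Hence $X^{+1}$ and $X^{-1}$ have different laws.

b) Choose intervals $B_n$ with $v_{B_n}\to\infty$, and put $A_n:=\{Z_{B_n}\le-v_{B_n}/4\}$. Let $\pi$ be the occupation measure of a solution, with $\lambda=H_1$. By Lemma~\ref{lconc}, $\pi(A_n)\ge3/4$ for large $n$.

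Let $\zeta$ be the function from Section~\ref{unique}. It is real analytic, and so positive almost everywhere. Its spectrum lies in $\{|\xi|\le1/2\}$, so the $e_i$ are orthogonal in $L^2(\zeta\,dx)$. Therefore $\int_{A_n}\zeta\,dx\le C/v_{B_n}\to0$, and $\pi$ is not absolutely continuous.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

By Lemma~\ref{lscales}.a), $\sum_k(a_k(\nu)\wedge w_*)^2=\infty$; we may assume $w_*\le1$. The sum diverges over some residue class modulo $G$. Let $k_i$ list the positive members of this class with $a_k(\nu)>0$, and put $w_i:=a_{k_i}(\nu)\wedge w_*$. Both parts of Proposition~\ref{pmain} apply. \qed

\subsection{Proof of Theorem~\ref{t3}.II--III}

Take $\nu=\mu$ and $\kappa=1+m$. By Lemma~\ref{lscales}.b) we can choose $k_i\le Ci$, with gaps at least $G$, such that $a_{k_i}(\mu)\ge c$. Then $\psi_i\le Cw_i$.

II. For an integer $i_0$ put
\[
w_i:=\Big(\frac{2A}{i+i_0}\Big)^{1/2},\qquad B_n:=\{i:\ 2^{n-1}i_0<i+i_0\le2^ni_0\}.
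\]
Then $\sum_{i\in B_n}w_i^2\ge A$. For large $i_0$ we have $w_i\le w_*\wedge a_{k_i}(\mu)$ and $m\le\eps$. Proposition~\ref{pmain}.a) gives two solutions. Since $\sup\psi_i\to0$, the coefficient is jointly continuous, with $m(x,0)=0$.

It remains to estimate $\omega$. Let $u\in\operatorname{supp}\psi_i$ with $i\in B_n$, and put $K:=k_{\max B_{n+1}}$. Then $K\le C(i+i_0)$, so $\psi_i\le CK^{-1/2}$. The function $\Theta_{B_{n+1}}e_i$ has Lipschitz constant at most $C/r_K$, because the $|\xi_l|$ grow geometrically and $v_{B_{n+1}}\ge1$. Hence, for $|x-y|\le r_k$,
\[
|m(x,u)-m(y,u)|\le CK^{-1/2}\min(1,2^{K-k})\le C(k+1)^{-1/2}.
\]
For $r_{k+1}<r\le r_k$ we have $\ln(1/\ell(r))\le(k+2)\ln4$. Thus $[\kappa]<\infty$.

III. Take $\sigma_i\equiv1$ and $w_i:=c\,((i+1)\ln(i+1))^{-1/2}$ with a small $c$. For $u\in\operatorname{supp}\psi_i$ and $|x-y|\le r_k$,
\[
|m(x,u)-m(y,u)|\le Cw_i\min(1,2^{k_i-k})\le C(k\ln k)^{-1/2},\qquad k\ge2 .
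\]
So $[\kappa]=0$. Since $\sum_iw_i^2=\infty$, Proposition~\ref{pmain}.b) applies. \qed

\section{Examples}\label{examples}

\begin{example}
Let $\mu$ be any non-degenerate symmetric $\gamma$-stable L\'evy measure, $0<\gamma<2$. It may, for instance, be concentrated on the coordinate axes. Then \textbf{A1} holds and $\ell(r)=cr^{2-\gamma}$.

For $\nu=w(|u|)\mu$ with $w(r)=(\ln1/r)^{-s}$ near $0$, the operator \eqref{L1} is well posed for all $m$ if and only if $s>1/2$. The exponent needed in \cite{BT09} is $s>1$. For the isotropic measure, the coefficient in Theorem~\ref{t3}.II is bounded above and below, and is continuous in $x$ uniformly in $u$. So the question of Bass and Tang has a negative answer for all $d$ and $\gamma$.

The two thresholds are really different. The function $(\ln(1/r)\ln\ln(1/r))^{-1/2}$ permits non-uniqueness as a bound $w$ in \eqref{L1}, but guarantees uniqueness as a modulus $\omega$ in \eqref{L2}.
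\end{example}

\begin{example}
Let $d=1$ and $0<\gamma<2$. For $j\ge0$ let $\mu$ have the mass $2^{j\gamma}$, and $\nu$ the mass $w_j2^{j\gamma}$, at each of the points $\pm2^{-j}$. Here $(w_j)$ is any bounded non-negative sequence. Condition \textbf{A1} holds, and the sets $J_k$ have bounded length. By Lemma~\ref{lscales}.a), \textbf{A2} is equivalent to $\sum_jw_j^2<\infty$.
\end{example}

\begin{example}
Let $d=1$ and $\mu(du)=|u|^{-3}(\ln1/|u|)^{-2}\mathbf 1_{\{|u|<1/2\}}du$. Then \textbf{A1} holds, $\ell(r)\asymp1/\ln(1/r)$ and $d\ell/\ell\asymp dr/(r\ln(1/r))$ near $0$. The weight $w(r)=(\ln\ln1/r)^{-s}$ satisfies \textbf{A2} exactly when $s>1/2$. The critical modulus for \eqref{L2} is $(\ln\ln1/r)^{-1/2}$. Thus the thresholds depend on $\mu$, and they are much weaker for operators close to the second order.
\end{example}

\section{Appendix A}

\begin{proof}[Proof of Lemma~\ref{lscales}]
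Put $a_{-1}(\nu):=\nu(|u|>1)$. We first show that
\begin{equation}\label{ab}
a_k(\nu)\le4^k\ell_\nu(r_k)\le b_k(\nu)\le C\sum_{l\ge-1}2^{-\theta|k-l|}a_l(\nu).
\end{equation}
The first two inequalities are immediate. For $u\in I_l$ with $l\ge k$ we have $W_k(u)=4^{k-l}\cdot4^l|u|^2$. For $u\in I_l$ with $l<k$ we use $4^kr_k^2\le1/h(r_k)$, \eqref{scaling} and \eqref{scales}:
\[
W_k(u)\le\frac{(|u|/r_k)^\theta}{h(r_k)}\le\frac{(r_k/|u|)^\theta}{h(|u|)}\le C2^{-\theta(k-l)}\,4^l|u|^2 .
\]
In the same way $W_k(u)\le r_k^\theta\le2^{-\theta k}$ for $|u|>1$. This proves \eqref{ab}.

a) By \eqref{ab} and Young's inequality, $\sum a_k(\nu)^2$ and $\sum b_k(\nu)^2$ converge together. By \eqref{scales}, $\ell(r_k)/\ell(r_{k+1})\le16$ and $\ell(r_{k-2})/\ell(r_k)\ge4$. So the integral in \textbf{A2} over $(r_{k+1},r_k)$ is at most $Cb_k(\nu)^2$, and the integral over $(r_k,r_{k-2})$ is at least $ca_k(\nu)^2$.

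b) We have $a_k(\mu)\le4^k\ell(r_k)\le1$ and $a_{-1}(\mu)\le1$, so $b_k(\mu)\le C$. By \textbf{A1},
\[
\sum_{l\ge k}4^{k-l}a_l(\mu)=4^k\int_{|u|\le r_k}|u|^2\mu(du)\ge\frac1{4\beta}.
\]
For large $n_*$ the terms with $l\ge k+n_*$ contribute at most $1/(8\beta)$, and the last claim follows.
\end{proof}

If $\nu=w(|u|)\mu$ with $w$ non-decreasing, then $w(r_{k+1})a_k(\mu)\le a_k(\nu)\le w(r_k)$. By the lemma, \textbf{A2} is then equivalent to $\sum_kw(r_k)^2<\infty$. By \eqref{scales}, this is the condition in Remark~\ref{rem}.b).

\section{Appendix B}

\begin{proof}[Proof of Lemma~\ref{lmult}]
a) The function $M$ is bounded by $3$. By Bernstein's inequality, $\|\nabla\check M_j\|_1\le C2^j$. Hence
\[
\int_{|x|>2|y|}|\check M_j(x-y)-\check M_j(x)|\,dx\le C\min\big(2^j|y|,\ (2^j(|y|\wedge1))^{-\theta}\big).
\]
The sum over $j\ge0$ is bounded uniformly in $y$. This is H\"ormander's condition, and the Calder\'on--Zygmund theorem \cite[Ch.~II, \S2]{Ste70a} applies.

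b) For $j=0$ use $\chi_0\le2$ and $h_0=1\le\lambda$. For $j\ge1$ write $q_0=q'+q''$, where $q'$ corresponds to the jumps with $|u|\le2^{-j-1}$. On the support of $\varphi_j$ these jumps satisfy $|\xi\cdot u|\le1$. So $q'\ge ch_j$ there by \textbf{A1}, and $|\partial^aq'|\le C2^{-j|a|}h_j$. By \eqref{smooth},
\[
\|\varphi_je^{-tq'}\|_{(j)}\le Ce^{-cth_j}.
\]
Since $\mu(|u|>2^{-i})\le h_i$, we get from \eqref{scaling}
\begin{equation}\label{moment}
\int_{|u|>2^{-j-1}}\big(2^j(|u|\wedge1)\big)^\theta\mu(du)\le C\sum_{i=0}^{j+1}2^{(j-i)\theta}h_i\le Ch_j .
\end{equation}
The function $e^{-tq''}$ is the Fourier transform of a compound Poisson law. By subadditivity of $\chi_j-1$ and \eqref{moment}, $\|e^{-tq''}\|_{(j)}\le1+Cth_j$. It remains to insert both bounds into
\[
\frac{\varphi_j}{\lambda+q_0}=\int_0^\infty e^{-\lambda t}\,\varphi_je^{-tq'}\,e^{-tq''}\,dt .
\]

c) By b) and Bernstein's inequality, $\|\varphi_j(D)R_{1/t}g\|_{p_2}\le C2^{js}(1/t+h_j)^{-1}\|g\|_{p_1}$. For $2^j>\rho_t$ we have $h_j\ge(2^j/\rho_t)^\alpha/t$ by \eqref{scaling}. Summing separately over $2^j\le\rho_t$ and $2^j>\rho_t$ gives the estimate. For $p_2=\infty$ the series converges uniformly, and its terms are in $C_\infty$. The last claim follows from $\rho_t\le t^{-1/\alpha}$.
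\end{proof}

\end{document}
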